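# An elementary proof that a non-polyhedral predual of $\ell_1$ contains $c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casini, Miglierina and Piasecki proved that, for a predual of $\ell_1$, three properties are equivalent: polyhedrality, the absence of an isometric copy of $c$, and the Brosowski–Deutsch property. We give a short, self-contained proof. The copy of $c$ is built one vector at a time, using only the Hahn–Banach theorem, coordinatewise truncation and completeness. The same argument applies to every real Lindenstrauss space, without a separable reduction.

## 1. Introduction

All spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of a Banach space $X$, and $c$ for the space of convergent sequences. For $x\in S_X$, put
$$D(x)=\{f\in S_{X^*}: f(x)=1\}.$$
The space $X$ is *polyhedral* if the unit ball of each of its finite-dimensional subspaces is a polytope. It is a *Lindenstrauss space* if $X^*$ is isometric to some $L_1(\mu)$.

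**Theorem 1** (Casini–Miglierina–Piasecki [3, Theorem 2.1]). *Let $X$ be a Banach space whose dual is isometric to $\ell_1$. The following are equivalent.*

1. *$X$ is polyhedral.*
2. *$X$ contains no isometric copy of $c$.*
3. *For every $x\in S_X$, $\ \sup\{f(x): f\in\operatorname{ext}B_{X^*}\setminus D(x)\}<1$.*

### Previous work

Condition (3) is due to Brosowski and Deutsch [2]. The implications (3)⇒(1)⇒(2) hold in every Banach space; see Durier and Papini [6] for the first. The substance of the theorem is (2)⇒(3).

Lazar [9] stated the equivalence of (1) and (2) for Lindenstrauss spaces, but his proof relied on a remark of Zippin that turned out to be false. The equivalence was restored in [3], where the case of general Lindenstrauss spaces is deduced from Theorem 1 by structure theory. The journal version is joint with Veselý [4]. Zippin [13] later gave two corrected forms of his remark.

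The simplest proof of (2)⇒(3) known to us is the one in [3], and our comparison is with that text. It has three steps.

- A weak\*-convergent sequence of extreme functionals is adjoined to $\operatorname{ext}D(x)$. A lemma of Alspach [1] shows that the resulting closed span is weak\*-closed.
- A theorem of Gasparis [7, Theorem 1.1] gives a weak\*-continuous contractive projection of $X^*$ onto this span.
- A second weak\*-continuous projection, onto a copy of $c^*$, is constructed, and one passes to preadjoints.

Most of the work lies in Gasparis's theorem. Its proof uses local reflexivity and an iteration on operators to construct almost commuting finite-rank projections. It then takes a limit, using Tychonoff's theorem and the Krein–Šmulian theorem. The more recent criterion for containing $c$ in [5, Theorem 4.3] is proved by the same scheme.

### What is new

Our contribution is a direct proof of the following form of (2)⇒(3).

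**Theorem 2.** *Let $X$ be a Lindenstrauss space, let $x\in S_X$, and let $f_1,f_2,\dots\in\operatorname{ext}B_{X^*}$ satisfy*
$$0<f_1(x)<f_2(x)<\cdots,\qquad f_k(x)\to1 .$$
*Then $X$ has a closed subspace $Y$, containing $x$, which the operator $Rw=(f_k(w))_{k\ge1}$ maps isometrically onto $c$.*

The proof needs none of the three steps above. It does not use the weak\* topology, projections, or the structure of the face $D(x)$. We simply lift the unit vectors of $c$ to $X$ one after another, and a vector once chosen is never changed.

Each lift $y$ must satisfy finitely many norm inequalities and infinitely many equations, one for each $f_j$. The key observation is that two of the inequalities already force $|f_j(y)|\le C(1-f_j(x))$, which tends to $0$. So, to any given accuracy, all but finitely many of the equations hold automatically. What remains is a finite problem, which the Hahn–Banach theorem solves.

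The auxiliary techniques are classical. Lemma 3 is a one-vector form of the principle of local reflexivity [8, 12]. The passage from approximate to exact solutions in Lemma 4 is of the kind used for intersections of balls by Lindenstrauss [11], and for separation theorems by Lazar and Lindenstrauss [10]. Changing values on atoms in the bidual and then returning to $X$ also occurs, for operators, in [7]. We prove both lemmas in full.

Sections 2 and 3 prove Theorem 2 for preduals of $\ell_1$, and Section 4 completes the proof of Theorem 1. Section 5 treats general Lindenstrauss spaces.

## 2. Two lemmas

We regard $X$ as a subspace of $X^{**}$.

**Lemma 3.** *Let $X$ be a Banach space. Given $\xi\in X^{**}$, $a_1,\dots,a_m\in X$, $h_1,\dots,h_p\in X^*$ and $\varepsilon>0$, there is $z\in X$ such that*
$$\|z-a_i\|<\|\xi-a_i\|+\varepsilon\quad(i\le m),\qquad |h_j(z)-\xi(h_j)|<\varepsilon\quad(j\le p).$$

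*Proof.* Put $r_i=\|\xi-a_i\|$. Let $U\subset X^m\times\mathbb R^p$ be the product of the open balls with centres $a_i$ and radii $r_i+\varepsilon$, and the open intervals with centres $\xi(h_j)$ and radius $\varepsilon$. We must show that $U$ meets the subspace
$$L=\{(z,\dots,z,h_1(z),\dots,h_p(z)):z\in X\}.$$
If it does not, the Hahn–Banach theorem gives a nonzero continuous functional $(g_1,\dots,g_m,\lambda_1,\dots,\lambda_p)$ that vanishes on $L$ and is positive on $U$. Vanishing on $L$ means that $\sum g_i+\sum\lambda_jh_j=0$. Since $g_i(a_i)-r_i\|g_i\|\le\xi(g_i)$, the infimum of the functional on $U$ is
$$\sum_i\big(g_i(a_i)-(r_i+\varepsilon)\|g_i\|\big)+\sum_j\big(\lambda_j\xi(h_j)-\varepsilon|\lambda_j|\big)
<\xi\Big(\sum_i g_i+\sum_j\lambda_jh_j\Big)=0 .$$
This is a contradiction. ∎

Now let $X^*=\ell_1$. Then $X$ is a closed subspace of $X^{**}=\ell_\infty$, and the coordinate evaluations belong to $X^*$. Inequalities, maxima and minima in $\ell_\infty$ are understood coordinatewise.

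The intersection of the closed balls of $\ell_\infty$ with centres $a_1,\dots,a_m$ and radii $r_1,\dots,r_m$ is the order interval
$$[\alpha,\beta]=\{\eta\in\ell_\infty:\alpha\le\eta\le\beta\},\qquad \alpha=\max_i(a_i-r_i),\quad \beta=\min_i(a_i+r_i).$$

**Lemma 4.** *Let $Q=[\alpha,\beta]$ be an intersection of finitely many closed balls of $\ell_\infty$ with centres in $X$. Let $N\subset\mathbb N$ be an infinite set along which $\beta-\alpha$ tends to $0$. Then for every $\xi\in Q$ there is $y\in Q\cap X$ with $y=\xi$ on $N$.*

*Proof.* Let $P=\{\eta\in Q:\eta=\xi\text{ on }N\}$. This is a closed set containing $\xi$. We claim that for all $a\in X$, $\eta\in P$ and $\varepsilon>0$ there are $z\in X$ and $\eta'\in P$ with
$$\|z-a\|\le\|\eta-a\|+\varepsilon,\qquad \|z-\eta'\|\le2\varepsilon. \tag{2.1}$$

The set $F=\{n\in N:\beta(n)-\alpha(n)>\varepsilon\}$ is finite. Apply Lemma 3 to $\eta$, using the point $a$, the centres of the given balls, and the evaluations at the points of $F$. We obtain $z\in X$ satisfying the first inequality in (2.1), together with
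$$\alpha-\varepsilon\le z\le\beta+\varepsilon,\qquad |z-\xi|\le\varepsilon\ \text{ on }F .$$
On $N\setminus F$ we have $\alpha\le\xi\le\beta\le\alpha+\varepsilon$, so $|z-\xi|\le2\varepsilon$ there. The claim therefore holds with
$$\eta'=\begin{cases}\xi&\text{on }N,\\ \min(\beta,\max(\alpha,z))&\text{off }N.\end{cases}$$

Start with $z_0=0$ and $\eta_0=\xi$. For $k\ge1$, obtain $(z_k,\eta_k)\in X\times P$ by applying the claim to $(z_{k-1},\eta_{k-1})$ with $\varepsilon=2^{-k}$. Then
$$\|z_k-\eta_k\|\le2^{1-k},\qquad \|z_{k+1}-z_k\|\le2^{1-k}+2^{-k-1}\qquad(k\ge1).$$
So $(z_k)$ converges to some $y\in X$. Also $\eta_k\to y$, and hence $y\in P$. ∎

## 3. The copy of $c$

*Proof of Theorem 2 when $X^*=\ell_1$.* The extreme points of $B_{\ell_1}$ are the unit vectors and their negatives. After changing the signs of some unit vectors, we may assume that $f_k(w)=w(n_k)$ for distinct indices $n_k$. Put
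$$N=\{n_1,n_2,\dots\},\qquad t_k=x(n_k).$$
Thus $0<t_k<1$ and $t_k\to1$.

**Step 1: lifting the unit vectors.** We choose $y_1,y_2,\dots\in X$ such that $y_k(n_j)=\delta_{jk}$ for all $j,k$, and
$$V_k:=\Big\{x+\sum_{j=1}^k(\sigma_j-t_j)y_j:\ \sigma_1,\dots,\sigma_k\in\{-1,1\}\Big\}\subset B_X. \tag{3.1}$$
We start from $V_0=\{x\}$. Suppose that $y_1,\dots,y_{k-1}$ have been chosen, and let
$$Q=\big\{\eta\in\ell_\infty:\ \|v+(\sigma-t_k)\eta\|\le1\ \text{ for all }v\in V_{k-1}\cup\{x\}\text{ and }\sigma=\pm1\big\}.$$
Since $\sigma-t_k\ne0$, this is an intersection of finitely many closed balls with centres in $X$. Write $Q=[\alpha,\beta]$.

The indicator function $\xi$ of $\{n_k\}$ belongs to $Q$. Indeed, every $v\in V_{k-1}\cup\{x\}$ satisfies $\|v\|\le1$ and $v(n_k)=t_k$. Adding $(\sigma-t_k)\xi$ to $v$ merely changes that one coordinate to $\sigma$.

The two constraints with $v=x$, applied to $\beta\in Q$ and $\alpha\in Q$, give
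$$x+(1-t_k)\beta\le1,\qquad x-(1+t_k)\alpha\le1 .$$
Hence
$$0\le\beta-\alpha\le\frac{1-x}{1-t_k}+\frac{1-x}{1+t_k}.$$
Here $k$ is fixed, so the right side tends to $0$ along $N$. Lemma 4 gives $y_k\in Q\cap X$ equal to $\xi$ on $N$. Thus $y_k(n_j)=\delta_{jk}$ for all $j$, and $y_k\in Q$ implies (3.1).

**Step 2: the isometry.** Let $E=\operatorname{span}\{x,y_1,y_2,\dots\}$. The operator $R:X\to\ell_\infty$ is a contraction. Every $w\in E$ can be written, for some $k$ and some real $s_0,\dots,s_k$, as
$$w=s_0x+\sum_{j=1}^k(s_j-s_0t_j)y_j. \tag{3.2}$$
Then $s_j=w(n_j)$ for $1\le j\le k$, and $s_0=\lim_jw(n_j)$.

The right side of (3.2) is linear in $(s_0,\dots,s_k)$. It sends each vertex of the cube $[-1,1]^{k+1}$ into $V_k\cup(-V_k)\subset B_X$, so by convexity it sends the whole cube into $B_X$. Therefore
$$\|w\|\le\max_{0\le j\le k}|s_j|\le\|Rw\|\le\|w\| .$$
So $R$ is isometric on $E$, and it maps $Y=\overline E$ isometrically onto $\overline{R(E)}$.

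Finally, $R(E)$ is spanned by the unit vectors and the sequence $(t_j)$, whose limit is $1$. Hence $\overline{R(E)}=c$. ∎

## 4. Proof of Theorem 1

**(2)⇒(3).** Suppose that (3) fails at $x\in S_X$. Then the values $f(x)$, for $f\in\operatorname{ext}B_{X^*}\setminus D(x)$, are all less than $1$ and have supremum $1$. We can therefore choose $(f_k)$ as in Theorem 2, and $X$ contains an isometric copy of $c$.

For completeness we also prove the two standard implications. These arguments are valid in every Banach space.

**(3)⇒(1).** Let $E\subset X$ be finite-dimensional, and suppose that $B_E$ has infinitely many extreme points. They accumulate at some $x\in S_E$. By (3), there is $\delta>0$ such that $f(x)\le1-\delta$ for all $f\in\operatorname{ext}B_{X^*}\setminus D(x)$. Choose $y\in\operatorname{ext}B_E$ with $0<\|y-x\|\le\delta/2$.

Let $f\in\operatorname{ext}B_{X^*}$. If $f(x)=1$, then $f(2y-x)=2f(y)-1\le1$. Otherwise $f(2y-x)=f(x)+2f(y-x)\le1$. The norm is the supremum of the extreme functionals, so $2y-x\in B_E$. But $y$ is the midpoint of the distinct points $x$ and $2y-x$, a contradiction.

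**(1)⇒(2).** Consider the plane in $c$ spanned by $(\cos\frac1n)_n$ and $(\sin\frac1n)_n$. In this basis its norm is
$$\|(p,q)\|=\sup_n\big|p\cos\tfrac1n+q\sin\tfrac1n\big|.$$
Its dual ball is the closed convex hull of the points $\pm(\cos\frac1n,\sin\frac1n)$. These infinitely many points lie on a circle, so all of them are extreme. Thus the dual ball is not a polygon, and neither is the ball. Hence a space containing $c$ isometrically is not polyhedral. ∎

## 5. General Lindenstrauss spaces

This section is not needed for Theorem 1. It uses two textbook facts.

- The extreme points of $B_{L_1(\mu)}$ are the functions $\pm\chi_A/\mu(A)$, where $A$ is an atom with $0<\mu(A)<\infty$.
- The dual of an $L_1$-space is isometric to $C(K)$ for some compact Hausdorff space $K$ (Kakutani's representation theorem). We allow $K=\emptyset$ for the zero space.

*Proof of Theorem 2 in general.* The numbers $|f_k(x)|$ are distinct, so the $f_k$ correspond to distinct atoms, which we may take to be disjoint. Splitting off these atoms gives
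$$X^*=\ell_1\oplus_1L_1(\nu),\qquad X^{**}=\ell_\infty\oplus_\infty C(K),$$
where $f_k$ is the $k$-th unit vector of $\ell_1$.

Let $N=\{n_1,n_2,\dots\}$ be a copy of $\mathbb N$ disjoint from $K$. Then $X^{**}$ is the space of bounded functions on $N\cup K$ that are continuous on $K$, with the supremum norm, and $f_k$ is evaluation at $n_k$. This space contains the constants and is closed under finite maxima and minima. The values of any of its elements on $N$ can be replaced by an arbitrary bounded sequence, and the evaluations at points of $N$ belong to $X^*$.

These are the only properties of $\ell_\infty$ used in Lemma 4 and in Steps 1 and 2. Those proofs therefore apply word for word, with $X^{**}$ in place of the ambient space $\ell_\infty$. ∎

Both corollaries in [3] now follow directly.

**Corollary 5.** *Conditions (1), (2) and (3) are equivalent for every Lindenstrauss space $X$. If $X$ is separable, they fail if and only if $X$ contains an isometric copy of $c$ that is the range of a projection of norm one.*

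*Proof.* The first assertion follows from Theorem 2 and the arguments of Section 4.

Suppose that $X$ is separable and that (3) fails. Choose $x$ and $(f_k)$ as in Theorem 2, and pass to a weak\*-convergent subsequence before applying that theorem. Then $R$ maps all of $X$ into $c$, and $(R|_Y)^{-1}R$ is a projection of norm one onto $Y$. Conversely, any isometric copy of $c$ violates (2). ∎
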